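\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teo]{Definition}

\DeclareMathOperator{\IDer}{IDer}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\HS}{HS}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tow}{tow}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\q}{\mathfrak q}
\newcommand{\st}[1]{\mathsf{#1}}
\newcommand{\cc}{\mathsf c}
\newcommand{\cb}{\bar{\mathsf c}}

\title{The size of the leaps of modules of integrable derivations\\ in the sense of Hasse-Schmidt}
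\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an algebra in $n$ variables over a perfect field of characteristic $p>0$, defined by equations of degree at most $d$. We bound the leaps of its chain of modules of integrable derivations by a tower of exponentials of height $O(n)$, evaluated at $n+d$. For every $p$, we show that normal hypersurfaces of bounded degree attain towers of height proportional to $n$. Over $\F_p$, the integrability of a derivation is decidable and {\sc Tower}-complete.
\end{abstract}

\begin{center} INTRODUCTION \end{center}

Let $A$ be an algebra over a ring $k$. A Hasse-Schmidt derivation of $A$ of length $m\le\infty$ (\cite{HS}) is a family $D=(D_i)_{i\le m}$ of $k$-linear endomorphisms of $A$ with
$$
D_0=\Id,\qquad D_i(xy)=\sum_{a+b=i}D_a(x)D_b(y).
$$
These families form a group $\HS_k(A;m)$. Their components $D_1$ are the $m$-integrable derivations, and they make up a submodule $\IDer_k(A;m)$ of $\Der_k(A)$. In positive characteristic, the module $\IDer_k(A)=\IDer_k(A;\infty)$ of integrable derivations keeps many of the properties that $\Der_k(A)$ has in characteristic zero (\cite{Ma1}). It is approached through the chain
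$$
\Der_k(A)=\IDer_k(A;1)\supseteq\IDer_k(A;2)\supseteq\cdots\supseteq \IDer_k(A),
$$
and an integer $m>1$ is called a leap of $A$ if $\IDer_k(A;m-1)\ne\IDer_k(A;m)$.

In \cite[\S3.6]{Na}, Narv\'aez Macarro asked whether this chain is stationary for finitely generated algebras. He also asked for algorithms, and for bounds in terms of the number of variables and the degrees of the equations. Tirado Hern\'andez proved that in characteristic $p$ every leap is a power of $p$ (\cite{Ti}). The number of leaps was shown to be finite for curves in \cite{NT} and \cite{BT}, and then by Miyamoto for all algebras essentially of finite type over a perfect field (\cite{Mi2}). His proof rests on a descending chain in a module of finite length, so it does not say where the last leap is.

Our purpose is to determine how large a leap can be. Write $\exp_0(x)=x$, $\exp_{j+1}(x)=2^{\exp_j(x)}$ and $\tow(h)=\exp_h(1)$. Let $\lambda_p(n,d)$ be the supremum of the leaps of all algebras $k[x_1,\dots,x_n]/I$, where $k$ is a perfect field of characteristic $p$ and $I$ is generated in degree at most $d$. We prove that
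$$
\tow(\lfloor n/C\rfloor)\ \le\ \lambda_p(n,d)\ \le\ \exp_{cn}(n+d)\qquad (n\ge C,\ d\ge2),
$$
where $c$ is an absolute constant and $C$ depends only on $p$ (Theorem \ref{main}). So a bound exists which is independent of the field and of its characteristic, but no tower of fixed height is such a bound. Leaps of this size already occur on normal hypersurfaces of bounded degree. On such hypersurfaces the generators of $\IDer_k(A)$ can also need degrees of tower size (Corollary \ref{gens}), whereas $\Der_k(A)$ is always generated in doubly exponential degree. Over $\F_p$, deciding whether a derivation is integrable is a complete problem for the non-elementary complexity class {\sc Tower} (Theorem \ref{complexity}). In contrast, the first leap is bounded by a tower of fixed height (Theorem \ref{upper}). We do not treat the upper bound over imperfect fields, and we do not optimize the constants.

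For the upper bound we use the obstruction modules of \cite{Mi1}, and we take from \cite{Mi2} the induction on the punctured spectrum and the use of the Artin-Rees lemma to correct obstructions. The new step is to reduce each stage of the induction to a finite polynomial system, to which Greenberg's approximation theorem applies effectively. For the lower bound we encode reversible counter machines by binomials, as Mayr and Meyer did (\cite{MM}), and we let the Frobenius map play the part of a stack. The idea of producing towers by recursion on a stack comes from \cite{LT} and \cite{GMPSZ}. Here the Frobenius map multiplies all the counters at once, which calls for a different construction.

The sections are arranged in the following way.

Section 1 collects the facts about Hasse-Schmidt derivations and their obstructions that we need.

Section 2 contains effective forms of the Artin-Rees lemma and of Greenberg's theorem.

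In section 3 we prove the upper bound, and in section 4 we construct the hypersurfaces with large leaps.

In section 5 we put both results together and deduce the statements on generators and on complexity.

\begin{center}
All rings are commutative, and $1$ counts as a power of $p$.
\end{center}

\section{Hasse-Schmidt derivations and their obstructions}

In sections 1 to 3, $k$ is a perfect field of characteristic $p>0$, $R=k[x_1,\dots,x_n]$, $I=(f_1,\dots,f_s)$ and $A=R/I$. The $f_j$ are linearly independent of degree at most $d$, so $s\le(d+1)^n$. In this section, $T$ is either $R$ or its localization at a prime, and we write $I$ for $IT$.

An element $D$ of $\HS_k(T)=\HS_k(T;\infty)$ is the same as a $k$-algebra map $\varphi_D=\sum D_it^i:T\to T[[t]]$ which is the identity modulo $t$. The series $\varphi_D(x_i)\in x_i+tT[[t]]$ determine $D$ and can be chosen freely. The group law is $(D\circ E)_i=\sum_{a+b=i}D_a\circ E_b$. For $a\in T$ and $j\geq1$, the substitutions $t\mapsto at$ and $t\mapsto t^j$ in $\varphi_D$ give Hasse-Schmidt derivations $a\bullet D$ and $D[j]$.

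\begin{Def}
For $0\le m\le\infty$, let $\cH_m=\cH_m(T)$ be the subgroup of those $D\in\HS_k(T)$ with $D_i(I)\subseteq I$ for all $i\le m$. We put $\cL_m=\cL_m(T)=\{D_1\mid D\in \cH_m\}$, a submodule of $\Der_k(T)$.
\end{Def}

By the Leibniz rule, it is enough to test the condition on $f_1,\dots,f_s$. Since the $\varphi_D(x_i)$ are arbitrary, for $m\ge1$ the module $\cL_m$ is the preimage of $\IDer_k(T/I;m)$ under the surjection $\cL_1\to\Der_k(T/I)$. Hence $m>1$ is a leap of $T/I$ if and only if $\cL_{m-1}\ne\cL_m$.

\begin{teo}[{\cite[Theorems 4.1 and 3.14]{Ti}}]\label{tirado}
Let $B$ be a $k$-algebra.
\begin{enumerate}
\item Every leap of $B$ is a power of $p$.
\item If $D\in\HS_k(B;jp^a)$ and $D_1=\dots=D_{j-1}=0$, then $D_j$ is a $p^a$-integrable derivation.
\end{enumerate}
\end{teo}

The second statement appears in \cite{Ti} under a hypothesis on the leaps, which holds by the first. Together they give:
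\begin{equation}\label{lead}
\text{if } D\in\cH_{m-1},\ 1\le j\le m \text{ and } D_1=\dots=D_{j-1}=0,\quad\text{then } D_j\in\cL_{\lfloor (m-1)/j\rfloor}.
\end{equation}

\subsection{Obstruction modules}

The results of this subsection are versions of those in \cite[\S2]{Mi1} and \cite{Mi2}, where $k$ is algebraically closed. We deduce them from (\ref{lead}) in the form that we will use.

\begin{Def}
For $m\ge1$ and $D\in\cH_{m-1}$, we put $e_m(D)=(D_m(f_1),\dots,D_m(f_s))\in T^s$, and
$$
U_m=U_m(T)=\{e_m(D)\mid D\in\cH_{m-1}\}+IT^s .
$$
We also put $U_{1/p}=IT^s$. Congruences between vectors are taken modulo $IT^s$.
\end{Def}

The following rules are immediate from the definitions. For $D,E\in\cH_{m-1}$ we have $D[j]\in\cH_{jm-1}$ and
$$
e_m(D\circ E)\equiv e_m(D)+e_m(E),\qquad e_m(a\bullet D)=a^me_m(D),\qquad e_{jm}(D[j])=e_m(D).
$$
Moreover, $D\in\cH_m$ if and only if $e_m(D)\equiv0$. So $U_m$ is a group and $U_m\subseteq U_{jm}$. If $q$ is a power of $p$, then $U_q$ is a module over the subring $T^q$ of $q$-th powers.

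\begin{lem}\label{decomp}
We have $U_m=U_q$, where $q$ is the largest divisor of $m$ that is either $1$ or a leap of $T/I$. If $m$ is a power of $p$, $D\in\cH_{m-1}$ and $D_1=0$, then $e_m(D)\in U_{m/p}$.
\end{lem}

\begin{proof}
Let $D^1=D\in\cH_{m-1}$. Suppose that $j\le m$ and that $D^j\in\cH_{m-1}$ has zero components of index $1,\dots,j-1$. By (\ref{lead}), there is $E^j\in\cH_{\lfloor(m-1)/j\rfloor}$ with $E^j_1=D^j_j$. If $j$ divides $m$ and $m/j$ is neither $1$ nor a leap, we choose $E^j$ in $\cH_{m/j}$. If $D_1=0$, we choose $E^1$ to be the identity. Then $E^j[j]\in\cH_{m-1}$, and $E^j[j]\in\cH_m$ when $j\nmid m$. We put $D^{j+1}=D^j\circ E^j[j]^{-1}$.

The components of $D^{m+1}$ of index $1,\dots,m$ vanish. Hence $e_m(D)\equiv\sum_{j\mid m}e_{m/j}(E^j)$, and only the terms where $m/j$ is $1$ or a leap can be non-zero modulo $I$. Leaps are powers of $p$, so both statements follow.
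\end{proof}

\begin{cor}\label{generation}
Let $q$ be a power of $p$, and let $E^\alpha\in\cH_{q-1}$ be a finite family whose first components generate $\cL_{q-1}$. Then $U_q=U_{q/p}+\sum_\alpha T^q\,e_q(E^\alpha)$, and
$$
\sum a_\alpha E^\alpha_1\in\cL_q\iff\sum a_\alpha^q\,e_q(E^\alpha)\in U_{q/p}.
$$
\end{cor}

\begin{proof}
Let $E$ be the composition of the $a_\alpha\bullet E^\alpha$. As $D$ runs over the elements of $\cH_{q-1}$ with $D_1=E_1$, the vector $e_q(D)$ runs, modulo $IT^s$, over the whole coset $e_q(E)+U_{q/p}$. One inclusion is Lemma \ref{decomp}. For the other, when $q>1$, take $D=E\circ F[p]$ with $F\in\cH_{q/p-1}$.
\end{proof}

\begin{cor}\label{stable}
Let $q$ be a power of $p$ and assume that $T/I$ has no leap greater than $q$. Then $U_m=U_{\gcd(m,q)}$ for all $m$, and $\cL_q=\cL_\infty$.
\end{cor}

\begin{proof}
The first equality follows from Lemma \ref{decomp}. Let $m>q$, $D\in\cH_{m-1}$ and $q'=\gcd(m,q)$. Choose $F\in\cH_{q'-1}$ with $e_{q'}(F)\equiv-e_m(D)$. Then $F[m/q']\circ D$ lies in $\cH_m$ and agrees with $D$ in the components of index less than $m/q'$. The number $m/q'$ is at least $2$ and tends to infinity with $m$. So, starting from any $D\in\cH_q$, these corrections converge to an element of $\cH_\infty$ with the same first component.
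\end{proof}

\begin{lem}\label{local}
Let $P$ be a prime of $R$, $m$ an integer and $q$ a power of $p$. Then $\cL_m(R_P)$ and $U_q(R_P)$ are the localizations of $\cL_m(R)$ and $U_q(R)$ at $P$ and $P\cap R^q$, respectively. In particular, the leaps of $A$ are the leaps of its local rings.
\end{lem}

\begin{proof}
We argue as in \cite[Proposition 1.3.5]{Na}. Hasse-Schmidt derivations of $R$ extend to $R_P$. Conversely, let $D\in\cH_m(R_P)$. Without changing the components of index at most $m+1$, we may assume that the $\varphi_D(x_i)$ are polynomials in $t$. Clearing finitely many denominators, we find $a\notin P$ such that $a\bullet D$ comes from $\cH_m(R)$.
\end{proof}

\section{Some effective results}

We say that a quantity is \emph{elementary} in certain positive integers if it is at most $\exp_c$ of their sum, for an absolute constant $c$. In particular, $c$ does not depend on $p$ or on the field. Sums, products, powers and compositions of elementary bounds are elementary.

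We will use the following three results, valid over any field $K$.
\begin{itemize}
\item[(E1)] (Hermann; see \cite[\S3]{As}.) Consider a system of $\rho$ linear equations over $K[X_1,\dots,X_n]$, whose coefficients and constant terms have degree at most $\Delta\geq1$. The solutions of the homogeneous system are generated in degree at most $(2\rho\Delta)^{2^n}$. If the system has a solution, it has one within the same degree bound.
\item[(E2)] (\cite{Du}.) An ideal of $K[X_1,\dots,X_n]$ generated in degree at most $\Delta$ has, for any monomial order, a Gr\"obner basis of degree at most $2(\Delta^2/2+\Delta)^{2^{n-1}}$. By homogenization (\cite{La}), the same holds for standard bases with respect to a local order, with $n+1$ in place of $n$.
\item[(E3)] (\cite{He}, \cite{Ko}.) Let $V\subseteq\overline K^n$ be the zero set of an ideal generated in degree at most $d$, where $d\geq3$. The degrees of the irreducible components of $V$ add up to at most $d^n$, and each of them is the zero set of polynomials of degree at most its own degree. If $g$ vanishes on $V$, then $g^{d^n}$ lies in the ideal.
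\end{itemize}

\begin{lem}\label{AR}
Let $S=k[X_1,\dots,X_n]$, and let $U\subseteq S^\rho$ be a submodule generated in degree at most $\Delta$. There is an integer $b\geq1$, elementary in $n,\rho,\Delta$, with the following property. Let $Q$ be any prime of $S$, let $\q=QS_Q$ and let $j\ge b$. If $v\in\q^jS_Q^\rho$ and the class of $v$ modulo $U_Q$ is killed by a power of $\q$, then $v\in\q^{j-b}U_Q$.
\end{lem}

\begin{proof}
We may assume $Q\neq0$. Let $K$ be the residue field of $Q$. As $k$ is perfect, we may renumber the variables so that $X_{h+1},\dots,X_n$ is a separating transcendence basis of $K/k$. The completion of $S_Q$ then has a coefficient field $K$ containing $k(X_{h+1},\dots,X_n)$, and it equals $K[[y_1,\dots,y_h]]$ with $y_i=X_i-a_i$, $a_i\in K$. So $\widehat U$ is generated by vectors of polynomials in $y$ of degree at most $\Delta$. By faithful flatness, we may work in the completion.

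Identify the basis vectors with new variables $Y_1,\dots,Y_\rho$, and fix a local order for which the initial monomial of a series has the lowest degree. Apply (E2) to the ideal generated by $\widehat U$ and $(Y_1,\dots,Y_\rho)^2$. We obtain an elementary $b_0$ and vectors $g_l\in\widehat U$ of order at most $b_0$ whose initial monomials generate the initial module of $\widehat U$. Put $b=nb_0$. By Hironaka's division theorem,
$$
v=\sum h_lg_l+w,\qquad \ord h_l\ge j-b_0,\quad\ord w\ge j,
$$
where no monomial of $w$ lies in the initial module.

Suppose that $w\ne0$. For each $i$, some $y_i^aw$ lies in $\widehat U$. So the initial monomial of some $g_l$ divides $y_i^a$ times that of $w$, without dividing that of $w$. This forces the exponent of $y_i$ in the initial monomial of $w$ to be less than $b_0$. Hence $\ord w<nb_0\le j$, a contradiction.
\end{proof}

The next lemma is Greenberg's theorem (\cite{Gr}) with a bound. For effective versions, see \cite{Ro}. We give the proof because we need imperfect fields.

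\begin{lem}\label{greenberg}
Let $K$ be a field and $\cF\subseteq K[Y_1,\dots,Y_\nu]$ a set of polynomials of degree at most $d$. There is an integer $G$, elementary in $\nu,d$, such that for all $a\ge1$ every $y\in K[[t]]^\nu$ with $\cF(y)\equiv0\bmod t^{Ga}$ is congruent modulo $t^a$ to a zero of $\cF$ in $K[[t]]^\nu$.
\end{lem}

\begin{proof}
We may assume $d\geq3$. We use induction on the dimension $r$ of the zero set $V\subseteq\overline K^\nu$ of $\cF$. If $V$ is empty, we take $G=1$. Otherwise, put $\Delta=d^\nu$ and let $J$ be the space of polynomials over $\overline K$ of degree at most $\Delta$ that vanish on $V$.

At a general point of an $r$-dimensional component $W$ of $V$, the differentials of the elements of $J$ have rank $\nu-r$. Indeed, we may assume that $Y_1,\dots,Y_r$ is a separating transcendence basis on $W$. For $i>r$, the irreducible relation between $Y_1,\dots,Y_r,Y_i$ has degree at most $\deg W$, and its derivative with respect to $Y_i$ is not zero on $W$. By (E3), we can multiply these relations by a polynomial of degree at most $\Delta-\deg W$ that vanishes on the other components but not on $W$.

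Expand the elements of $J$ in a $K$-basis of $\overline K$, and let $\cF'\subseteq K[Y]$ be the $K$-space spanned by their coordinates. Then $\cF\subseteq\cF'$ and $J\subseteq\overline K\cF'$. By (E3), for $y\in K[[t]]^\nu$ we have $\ord\cF'(y)\ge\ord\cF(y)/\Delta$.

Consider all tuples $g=(g_1,\dots,g_{\nu-r})$ in $\cF'$. By (E1), the ideal $(g):(\cF)$ has generators of degree at most $(2(d+1)^\nu\Delta)^{2^\nu}$. Let $\cF''$ consist of $\cF'$ and of all products $\mu w$, where $w$ is one of these generators and $\mu$ is a maximal minor of the Jacobian matrix of the same $g$. Suppose that $\cF'$ vanishes on a component $W$ as above. Then some $g$ has a minor $\mu$ which is not zero on $W$. This $g$ generates the ideal of $W$ at its generic point, so some $w$ is not zero on $W$. Therefore the zero set of $\cF''$ has dimension less than $r$. Let $G''$ be the constant of $\cF''$, and put $G=3\Delta G''$.

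If $\ord\cF(y)\ge Ga$, then $\ord\cF'(y)\ge3G''a$. If all the $(\mu w)(y)$ have order at least $G''a$, we conclude by induction. Otherwise, there is a $g$ for which $\mu(y)$ and $w(y)$ have order less than $G''a$. Newton's lemma gives $\tilde y\equiv y\bmod t^{2G''a}$ with $g(\tilde y)=0$. Since $w(\tilde y)\ne0$ and $w\cF\subseteq(g)$, we get $\cF(\tilde y)=0$.

The induction has at most $\nu+1$ steps, and each of them replaces $d$ by $d^{2^{O(\nu)}}$. So $G$ is elementary.
\end{proof}

\section{An upper bound for the leaps}

\subsection{Degrees of integrals}

We say that $D\in\HS_k(R)$ has \emph{slope at most $\theta$} if $\deg D_j(x_i)\le1+j\theta$ for all $i,j$. Equivalently, $\deg D_j(g)\le\deg g+j\theta$ for all $g\in R$. This condition is preserved by compositions, however many factors they have, and by $D\mapsto D[j]$. The slope of $a\bullet D$ is at most $\theta+\deg a$.

\begin{lem}\label{slopes}
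There are integers $0=\theta_0\le\theta_1\le\cdots$, with $\theta_m$ elementary in $n,d,m$, such that $\cL_m(R)$ is generated by the first components of elements of $\cH_m(R)$ of slope at most $\theta_m$. For every power $q$ of $p$, the $R^q$-module $U_q(R)$ is generated in degree at most $d+q(\theta_{q-1}+nq)$.
\end{lem}

\begin{proof}
For $m=0$, we use the translations $x_i\mapsto x_i+t$. Assume that we have $\theta_0,\dots,\theta_{m-1}$, and put
$$
\theta=\theta_{m-1}+nm,\qquad \Delta=d+m\theta,\qquad B=(2sm^n\Delta)^{2^n}.
$$
Let $q$ be the largest power of $p$ dividing $m$. As $k$ is perfect, $R^q$ is the polynomial ring in $x_1^q,\dots,x_n^q$, and $R^s$ is a free $R^q$-module of rank $sq^n$, with a basis of monomials.

By Corollary \ref{generation}, $U_q$ is the sum of $IR^s$ and of modules $R^{q'}e_{q'}(E)$, where $q'\mid q$ and $E\in\cH_{q'-1}$ has slope at most $\theta_{q'-1}$. Over $R^q$, such a module is generated by the vectors
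$$
x^{q'\beta}e_{q'}(E)=e_q(F),\qquad F=(x^\beta\bullet E)[q/q'],\quad 0\le\beta_i<q/q'.
$$
These $F$ have slope at most $\theta$. Those with $q'<q$ have $F_1=0$, and their vectors generate $U_{q/p}$ modulo $IR^s$. The module $IR^s$ is generated over $R^q$ in degree at most $d+nq$. So all these generators have degree at most $\Delta$, which for $m=q$ is the last assertion of the lemma.

Let $E^\alpha\in\cH_{m-1}$ have slope at most $\theta_{m-1}$ and first components that generate $\cL_{m-1}$.

Suppose that $m\ne q$. Then $\cL_m=\cL_{m-1}$ and $e_m(E^\alpha)\in U_q$ by Lemma \ref{decomp}. By (E1) over $R^q$, we can write $-e_m(E^\alpha)\equiv\sum_Fb_F^q\,e_q(F)$ with $\deg b_F\le B$. Composing $E^\alpha$ with all the $(b_F\bullet F)[m/q]$, we get an element of $\cH_m$ with the same first component.

Suppose that $m=q$. Consider the linear system
$$
\sum_\alpha a_\alpha^q\,e_q(E^\alpha)+\sum_Fb_F^q\,e_q(F)\equiv0
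$$
over $R^q$, where $F$ runs over the elements above with $q'<q$. By (E1), its solutions are generated by solutions with $\deg a_\alpha,\deg b_F\le B$. For each of these, the composition of the $a_\alpha\bullet E^\alpha$ and the $b_F\bullet F$ lies in $\cH_m$. By Corollary \ref{generation}, the first components of these compositions generate $\cL_m$.

In both cases we can take $\theta_m=\theta+B$. This recursion gives $\log(\theta_m+2)\le2^{n+1}\big(\log(\theta_{m-1}+2)+O(n\log(2dm))\big)$, so $\theta_m$ is elementary.
\end{proof}

\subsection{Correcting approximate Hasse-Schmidt derivations}

In this subsection, $P\supseteq I$ is a prime of $R$, $T=R_P$ and $\m=PT$. We fix a power $q$ of $p$, and we assume that
\begin{equation}\label{hyp}
\text{for every prime } P'\subsetneq P, \text{ the ring } A_{P'} \text{ has no leap greater than } q.
\end{equation}

\begin{prop}\label{newton}
There is an integer $M$, elementary in $n,d,q$, such that if $D\in\cH_q(T)$ satisfies
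\begin{equation}\label{approx}
D_i(I)\subseteq I+\m^M\quad\text{for all } i,
\end{equation}
then $D_1\in\cL_\infty(T)$.
\end{prop}

\begin{proof}
By Lemma \ref{slopes}, there is an elementary $b$ that serves in Lemma \ref{AR} for all the $R^{q'}$-modules $U_{q'}(R)\subseteq R^s$ with $q'\mid q$. We put $M=q(q+1)(n+b+1)$.

Let $m>q$, let $q'=\gcd(m,q)$, and let $D\in\cH_{m-1}$ satisfy (\ref{approx}). We will find $F\in\cH_{q'-1}$ such that $F[m/q']\circ D$ lies in $\cH_m$ and still satisfies (\ref{approx}). The proposition then follows by passing to the limit, as in Corollary \ref{stable}.

Choose $v\in\m^MT^s$ with $v\equiv e_m(D)$, and let $\q$ be the maximal ideal of $T^{q'}$. For every $P'\subsetneq P$ we have $v\in U_m(R_{P'})=U_{q'}(R_{P'})$, by (\ref{hyp}) and Corollary \ref{stable}. By Lemma \ref{local}, the class of $v$ modulo $U_{q'}(T)$ is therefore killed by a power of $\q$. Since $\m$ has at most $n$ generators, $\m^{q'(j+n)}\subseteq\q^jT$ for all $j$. So $v\in\q^{M/q'-n}T^s$, and Lemma \ref{AR} gives
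$$
-v\equiv\sum_\gamma a_\gamma^{q'}e_{q'}(F^\gamma),\qquad F^\gamma\in\cH_{q'-1},\quad a_\gamma\in\m^{\eta+1},\quad\text{where } \eta=M/q'-(n+b+1).
$$
The choice of $M$ ensures that $(q'+1)\eta\ge M$. Let $F$ be the composition of the $a_\gamma\bullet F^\gamma$. Then $e_{q'}(F)\equiv-v$, so $F[m/q']\circ D\in\cH_m$.

The $i$-th component of a Hasse-Schmidt derivation lowers the $\m$-adic order by at most $i$. So each $a_\gamma\bullet F^\gamma$, and hence $F$, satisfies
$$
F_i(\m^j)\subseteq\m^{j+i\eta}\quad\text{for all } i,j\geq0.
$$
Now $F_i(f_l)$ lies in $I$ if $i<q'$, in $-v_l+I$ if $i=q'$, and in $\m^{(q'+1)\eta}\subseteq\m^M$ if $i>q'$. Thus all the components of $F$ preserve the ideal $I+\m^M$. It follows that $F[m/q']\circ D$ satisfies (\ref{approx}).
\end{proof}

\begin{prop}\label{step}
There is an absolute constant $c_0$ such that, under the assumption {\rm(\ref{hyp})}, the ring $A_P$ has no leap greater than $\exp_{c_0}(n+d+q)$.
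\end{prop}

\begin{proof}
Let $M$ be as in Proposition \ref{newton}. The Artinian ring $B=T/(I+\m^M)$ has a coefficient field $K\supseteq k$, and $\dim_KB\le M^n$. In a $K$-basis of $B$, the equations $f_1(Y)=\dots=f_s(Y)=0$ for $Y\in B[[t]]^n$ become a system of polynomial equations over $K$, of degree at most $d$, in at most $nM^n$ unknowns in $K[[t]]$. Let $G$ be its constant in Lemma \ref{greenberg}, and put $m=G(q+1)$. This number is elementary in $n,d,q$.

Let $D\in\cH_m(T)$. The image of $(\varphi_D(x_i))_i$ in $B[[t]]^n$ solves the system modulo $t^m$. So it is congruent modulo $t^{q+1}$ to an exact solution. Lift this solution to $T[[t]]^n$, keeping the coefficients of $(\varphi_D(x_i))_i$ up to $t^q$. The lift defines $D'\in\cH_q(T)$ which satisfies (\ref{approx}) and has $D'_1=D_1$. By Proposition \ref{newton}, $\cL_m(T)=\cL_\infty(T)$.
\end{proof}

\begin{teo}\label{upper}
There is an absolute constant $c$ with the following properties. Let $r$ be the dimension of the non-smooth locus of $A$, with $r=-1$ if this locus is empty.
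\begin{enumerate}
\item For $m=\exp_{c(r+1)}(n+d)$ we have $\IDer_k(A;m)=\IDer_k(A)$. In particular, no leap of $A$ exceeds $m$.
\item Let $q$ be a power of $p$. If $A$ has no leap $m$ with $q<m\le\exp_c(n+d+q)$, then $\IDer_k(A;q)=\IDer_k(A)$.
\item If $A$ has a leap, the first one is at most $\exp_c(n+d+1)$. If $p>\exp_c(n+d+1)$, every derivation of $A$ is integrable.
\end{enumerate}
\end{teo}

\begin{proof}
Take $c=c_0+1$. Put $Q_{-1}=1$ and $Q_h=\exp_{c_0}(n+d+Q_{h-1})$, so that $Q_h\le\exp_{c(h+1)}(n+d)$. The local rings at smooth points have no leaps (\cite[Theorem 27.1]{Ma2}). Let $P$ be a point of the non-smooth locus at which the local ring of this locus has dimension $h$. By induction on $h$, Proposition \ref{step} shows that $A_P$ has no leap greater than $Q_h$: we take for $q$ the largest power of $p$ not exceeding $Q_{h-1}$. Statement 1 now follows from Lemma \ref{local} and Corollary \ref{stable}.

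If $A$ has a leap greater than $q$, choose $P$ minimal such that $A_P$ has one. Then (\ref{hyp}) holds, so this leap is at most $\exp_c(n+d+q)$, and it is a leap of $A$. With Corollary \ref{stable}, this proves statement 2. Statement 3 follows from the case $q=1$, since leaps are at least $p$.
\end{proof}

\section{Hypersurfaces with large leaps}

In this section, $k$ is any field of characteristic $p$.

\subsection{The hypersurface of a system of rules}

\begin{Def}
A \emph{system} $\Sigma$ consists of a finite set of states, a finite set $Z$ of counters and a finite set of rules. A \emph{configuration} is a triple $(u,a,i)$, where $u$ is a state, $a\in\N^Z$, and $i\ge1$ is an integer called the \emph{level}. The rules are of two kinds, and they make the configurations into an undirected graph. For all $\gamma\in\N^Z$ and $i\ge1$:
\begin{itemize}
\item a \emph{horizontal} rule $(u,\alpha)\sim(u',\beta)$ joins $(u,\alpha+\gamma,i)$ to $(u',\beta+\gamma,i)$;
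\item a \emph{vertical} rule $(u,\alpha)\nearrow(u',\beta)$ joins $(u,\alpha+\gamma,i)$ to $(u',\beta+p\gamma,i+1)$.
\end{itemize}
Here $\alpha,\beta\in\N^Z$. The \emph{height} of a configuration is the supremum of the levels in its connected component. A configuration is \emph{simple} if no other configuration in its component has the same state.
\end{Def}

We write vectors of $\Z^Z$ as linear combinations of the counters, and the norm of a vector is the sum of the absolute values of its entries.

Fix a state $u_0$. Take a variable $z_\zeta$ for each counter $\zeta$, a variable $w_u$ for each state $u$, a variable $y_\rho$ for each rule $\rho$, and three more variables $y_0,v,v'$. We put
$$
\Psi(y)=w_{u_0}y_0^p+\sum_{\rho\text{ horizontal}}(z^\alpha w_u-z^\beta w_{u'})\,y_\rho+\sum_{\rho\text{ vertical}}\big(z^\alpha w_u\,y_\rho-z^\beta w_{u'}\,y_\rho^p\big),
$$
where $u,\alpha,u',\beta$ are the data of $\rho$, and
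$$
A_\Sigma=k[z,w,y,v,v']/(\Psi+vv').
$$
The singular locus lies in $\{v=v'=\Psi=0\}$, which has codimension $2$ in the hypersurface, and $\Psi+vv'$ is irreducible. So $A_\Sigma$ is a normal domain. Since $\partial\Psi/\partial y_0=0$, the operator $\partial/\partial y_0$ is a derivation of $A_\Sigma$.

\begin{prop}\label{dictionary}
Let $\gamma_0\in\N^Z$, let $H\leq\infty$ be the height of $X_0=(u_0,p\gamma_0,1)$, and let $\delta=z^{\gamma_0}\partial/\partial y_0$.
\begin{enumerate}
\item $\delta$ is $m$-integrable for every integer $m<p^H$.
\item If $H$ is finite and $X_0$ is simple, then $\delta$ is not $p^H$-integrable. So $p^H$ is a leap of $A_\Sigma$.
\end{enumerate}
\end{prop}

\begin{proof}
To a configuration $X=(u,a,i)$ we attach the monomial $[X]=z^aw_ut^{p^i}$. The polynomial $\Psi$ is additive in $y$. Its value at $y_0=z^{\gamma_0}t$, with the other $y$'s equal to zero, is $[X_0]$. Its value at $y_\rho=z^\gamma t^{p^i}$, with the others equal to zero, is $[X]-[X']$, where $X,X'$ are the ends of the edge given by $\rho,\gamma,i$.

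1. Take a path from $X_0$ to a configuration $X$ of level $L$. Put $\xi_0=z^{\gamma_0}t$, and let $\xi_\rho$ be the sum of the terms $\pm z^\gamma t^{p^i}$ over the edges of the path given by $\rho$. We choose the signs so that $\Psi(\xi)$ telescopes to $[X]$. Then $y\mapsto y+\xi$ preserves the equation modulo $t^{p^L}$. As $t^2$ divides every $\xi_\rho$, this is an integral of $\delta$ of length $p^L-1$.

2. Suppose that $\delta$ has an integral of length $p^H$. Let $S=k[z,w,v]$. Composing the integral with the map $A_\Sigma\to S$ that kills $y$ and $v'$, we get
$$
\psi:A_\Sigma\longrightarrow S[t]/(t^{p^H+1}).
$$
The restriction of $\psi$ to $S$ extends to a $k[t]$-automorphism $\sigma$ of the target, which is the identity modulo $t^2$ because $\delta(S)=0$. Then $\sigma^{-1}\psi$ is a map of $S$-algebras. Apply it to the equation $\Psi+vv'=0$, set $v=0$, and take the part of degree one in $w$. The coefficients of $\Psi$ are linear in $w$, so we obtain $\xi_0,\xi_\rho\in k[z,t]$ with
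$$
\xi_0\equiv z^{\gamma_0}t \bmod t^2,\qquad\xi_\rho\equiv0\bmod t^2,\qquad\Psi(\xi)\equiv0\bmod t^{p^H+1}.
$$

Let $\mathcal C$ be the component of $X_0$. Define an additive map $\Phi:k[z,w,t]\to k$ on terms by $\Phi(a[X])=a^{p^{H-i}}$ if $X\in\mathcal C$ has level $i$, and by zero on the multiples of all other monomials. It kills the multiples of $t^{p^H+1}$, so $\Phi(\Psi(\xi))=0$.

We compute $\Phi(\Psi(\xi))$ again, one term $az^\gamma t^j$ of $\xi$ at a time. If $j$ is not a power of $p$, the term contributes nothing. If it is a term of $\xi_\rho$ and $j=p^i$, it gives $a[X]-a[X']$ for a horizontal edge, or $a[X]-a^p[X']$ for a vertical edge. The two ends are both in $\mathcal C$ or both outside it, so $\Phi$ kills this difference. A term of $\xi_0$ with $j=p^i>1$ gives a configuration with state $u_0$ and level $i+1\geq2$, which is not in $\mathcal C$ because $X_0$ is simple. There remains the term $z^{\gamma_0}t$ of $\xi_0$, which contributes $\Phi([X_0])=1$. This is a contradiction.
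\end{proof}

\subsection{Rules with large coefficients}

We now need small systems of large finite height. We first allow some rules to have huge coefficients, and then we remove these coefficients one exponential at a time.

\begin{Def}
An \emph{$N$-rule} is a horizontal rule written in the form $(u,\alpha)\sim(u',\beta+N\varepsilon)$, with $\alpha,\varepsilon\in\N^Z$, $\beta\in\Z^Z$ and $\beta+N\varepsilon\in\N^Z$. Its \emph{data} are $\alpha,\beta,\varepsilon$. An \emph{$N$-system} is a system in which some rules are designated as $N$-rules. The others are called ordinary.
\end{Def}

Let $\ell=3$ if $p\ne3$ and $\ell=5$ if $p=3$, and put $b=p\ell$. Let $N>1$ be a power of $\ell$, let $\kappa$ be the multiplicative order of $p$ modulo $N$, and put $N'=\ell^\kappa$. Given an $N'$-system $\Sigma'$, we construct an $N$-system $\Sigma$.

The idea is to add $N'\varepsilon$ to the counters by a recursion of depth $\kappa$. Each call goes up one level and makes $b$ further calls. Returning divides all the counters by $p$, so the net gain is a factor $\ell$ per level. Return addresses are stored as digits in base $p$. The depth is measured by a clock which holds $p^j$ modulo $N$ at depth $j$.

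We keep the states, the counters and the ordinary rules of $\Sigma'$, and we delete its $N'$-rules. We add the states
$$
\st{call},\ \st{ret},\ \st{root},\ \st{root}',\ \st{in},\ \st{out},\ \st{leaf},\ \st{leaf}',\ \st s_0,\dots,\st s_b .
$$
We add the counters $\cc,\cb$ (the clock), $g_0,\dots,g_b$, and one counter $\sigma_\rho$ for each $N'$-rule $\rho$.

Let $m_j\in\{1,\dots,N-1\}$ be the residue of $p^j$ modulo $N$. So $m_0=m_\kappa=1$, and $m_j\ge2$ for $0<j<\kappa$. We put
$$
\Omega_j=m_j\cc+(N-m_j)\cb,\qquad\eta_e=e\cc+(p-1-e)\cb\quad(0\le e\le p-1).
$$
Then $p\,\Omega_{j-1}=\Omega_j+N\eta_e$ for exactly one $e$. The new rules are the following, where $\beta^+$ and $\beta^-$ denote the positive and negative parts of $\beta=\beta^+-\beta^-$.
\begin{itemize}
\item[(R0)] For each $N'$-rule $\rho$, say $(u,\alpha)\sim(u',\beta+N'\varepsilon)$:\quad $(u,\alpha)\sim(\st{call},\sigma_\rho)$ and $(u',\beta^+)\sim(\st{ret},\sigma_\rho+\beta^-)$.
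\item[(R1)] For each such $\rho$:\quad $(\st{leaf},\sigma_\rho)\sim(\st{leaf}',\sigma_\rho+b\varepsilon)$.
\item[(R2)] $(\st{call},0)\sim(\st{root},\Omega_0)$ and $(\st{ret},0)\sim(\st{root}',\Omega_0)$.
\item[(R3)] $(\st{root},0)\nearrow(\st{in},g_0)$ and $(\st{root}',0)\nearrow(\st{out},g_0)$.\\
For $1\le a\le b$:\quad $(\st s_{a-1},0)\nearrow(\st{in},g_a)$ and $(\st s_a,0)\nearrow(\st{out},g_a)$.
\item[(R4)] For $0\le e\le p-1$:\quad $(\st s_0,2\cc)\sim(\st{in},2\cc+N\eta_e)$ and $(\st s_b,2\cc)\sim(\st{out},2\cc+N\eta_e)$.
\item[(R5)] $(\st{leaf},0)\sim(\st{in},p\,\Omega_{\kappa-1})$ and $(\st{leaf}',0)\sim(\st{out},p\,\Omega_{\kappa-1})$.
\end{itemize}
The $N$-rules of $\Sigma$ are (R2), (R4) and (R5). There are $2p+4$ of them, whatever $\Sigma'$ is. Their data have norm at most $p$; in (R2) and (R5), $\beta=\cc-\cb$. We regard the configurations of $\Sigma'$ as configurations of $\Sigma$ whose new counters are zero, and we call them \emph{old}.

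Since the rules can be used in both directions, we have to describe whole connected components. For this we use an auxiliary graph $\Gamma$. Its vertices are the configurations with a new state, except that the old counters may take negative values. Its edges are given by (R1)--(R5), where the entries of $\gamma$ at the old counters are now arbitrary integers.

Fix an $N'$-rule $\rho$ with data $\alpha,\beta,\varepsilon$. A \emph{context} is a vector $\Theta$ whose entries at $\cc,\cb$ are zero, whose entries at the $g_a$ are non-negative, and whose part in the counters $\sigma$ is a positive multiple of $\sigma_\rho$.

\begin{lem}\label{recursion}
Let $1\le j\le\kappa$, let $\Theta$ be a context, and put
$$
X=(\st{in},\ p\,\Omega_{j-1}+\Theta,\ i),\qquad Y=(\st{out},\ p\,\Omega_{j-1}+\Theta+b\ell^{\kappa-j}\varepsilon,\ i).
$$
There is a finite connected set $\mathcal T$ of vertices of $\Gamma$, containing $X$ and $Y$, such that:
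\begin{enumerate}
\item the only edges that can leave $\mathcal T$ go from $X$ or $Y$ down to level $i-1$;
\item the levels in $\mathcal T$ are $i,\dots,i+\kappa-j$, and the states $\st{call},\st{ret},\st{root},\st{root}'$ do not occur in $\mathcal T$;
\item if the old counters are non-negative in $\Theta$, they are non-negative throughout $\mathcal T$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a vertex with state $\st{in}$ or $\st{out}$ and clock $\Omega_j+N\eta_e$. Its clock entries are $m_j+eN$ and $N-m_j+(p-1-e)N$, and their sum is $pN$. A rule (R4) with index $e'$ applies to it if and only if
$$
m_j+eN\ge2+e'N\quad\text{and}\quad N-m_j+(p-1-e)N\ge(p-1-e')N,
$$
that is, if and only if $e'=e$ and $m_j\ge2$. Rule (R5) applies if and only if the clock equals $p\,\Omega_{\kappa-1}$, since both vectors have norm $pN$; this requires $m_j=1$. All other edges at this vertex go down, and they exist only if both clock entries are divisible by $p$. As $p\nmid N$, this happens only when the clock is $p\,\Omega_{j-1}$.

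We now use descending induction on $j$. If $j=\kappa$, then $\mathcal T$ is the path formed by $X$, $(\st{leaf},\Theta,i)$, $(\st{leaf}',\Theta+b\varepsilon,i)$ and $Y$. Note that $\rho$ is the only rule for which (R1) applies.

Let $j<\kappa$. For $0\le a\le b$, put $\Theta_a=\Theta+a\ell^{\kappa-j}\varepsilon$ and $S_a=(\st s_a,\Omega_j+\Theta_a,i)$. The only horizontal edges at $X$ and $Y$ lead to $S_0$ and $S_b$, respectively. For $1\le a\le b$, (R3) joins $S_{a-1}$ and $S_a$, respectively, to
$$
X_a=(\st{in},\ p\,\Omega_j+p\Theta_{a-1}+g_a,\ i+1)\quad\text{and}\quad Y_a=(\st{out},\ p\,\Omega_j+p\Theta_a+g_a,\ i+1).
$$
Since $p\Theta_a=p\Theta_{a-1}+b\ell^{\kappa-j-1}\varepsilon$, these are the two vertices of the statement for $j+1$ and the context $p\Theta_{a-1}+g_a$. Let $\mathcal T_a$ be the corresponding set. The vectors of $X_a$ and $Y_a$ are congruent to $g_a$ modulo $p$, so no other edge goes down from them.

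The only remaining edges at the $S_a$ are those given at $S_0$ and $S_b$ by (R4), with the $p-1$ other values of $e$. By the first paragraph, each of them ends at a vertex with no other edge. So we can take $\mathcal T$ to be the union of $X$, $Y$, the $S_a$, the $\mathcal T_a$ and these $2(p-1)$ vertices.
\end{proof}

\begin{prop}\label{simulation}
Let $X$ be an old configuration, with heights $H'$ in $\Sigma'$ and $H$ in $\Sigma$.
\begin{enumerate}
\item The configurations with an old state that are connected to $X$ in $\Sigma$ are exactly the old configurations connected to $X$ in $\Sigma'$. In particular, if $X$ is simple in $\Sigma'$, it is simple in $\Sigma$.
\item $H'\le H\le H'+\kappa$. If the component of $X$ in $\Sigma'$ contains an edge given by an $N'$-rule, then $H>\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\rho$ be as above, and let $\gamma$ be a vector of integers indexed by the old counters. Apply Lemma \ref{recursion} at level $i+1$, with $j=1$ and $\Theta=p(\sigma_\rho+\gamma)+g_0$. Note that $b\ell^{\kappa-1}=pN'$. So the set $\mathcal T$, together with the four vertices
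$$
\begin{array}{ll}
(\st{call},\ \sigma_\rho+\gamma,\ i),&(\st{root},\ \Omega_0+\sigma_\rho+\gamma,\ i),\\[2pt]
(\st{ret},\ \sigma_\rho+\gamma+N'\varepsilon,\ i),\qquad&(\st{root}',\ \Omega_0+\sigma_\rho+\gamma+N'\varepsilon,\ i),
\end{array}
$$
is a connected component $\Gamma(\rho,\gamma,i)$ of $\Gamma$. Its highest level is $i+\kappa$.

An edge from an old configuration of level $i$ to a new state is given by (R0), and it enters some $\Gamma(\rho,\gamma,i)$ at its $\st{call}$ vertex or at its $\st{ret}$ vertex. A path in $\Sigma$ can leave $\Gamma(\rho,\gamma,i)$ only through these two vertices, and it then reaches $(u,\alpha+\gamma,i)$ or $(u',\beta+N'\varepsilon+\gamma,i)$, respectively.

If $\gamma\ge0$, all the vertices of $\Gamma(\rho,\gamma,i)$ are true configurations, and both exits exist. They connect the two ends of the edge of $\Sigma'$ given by $\rho,\gamma,i$. If $\gamma$ has a negative entry, the $\st{call}$ vertex is not a true configuration, so a path can only leave by the edge through which it entered. Both statements follow.
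\end{proof}

\subsection{Iterating the construction}

Let $\ell^\omega$ be the exact power of $\ell$ dividing $p^{\ell-1}-1$. We put $N_0=\ell^{2\omega}$ and $N_{j+1}=\ell^{\kappa_j}$, where $\kappa_j$ is the order of $p$ modulo $N_j$.

\begin{lem}\label{growth}
For all $j\ge0$ we have $N_j>\kappa_j\ge\tow(j)$.
\end{lem}

\begin{proof}
As $\ell$ is odd, the $\ell$-adic valuation of $p^{(\ell-1)\kappa}-1$ is $\omega$ plus that of $\kappa$. Hence $\kappa_j\ge\tau_j:=N_j/\ell^\omega$. We have $\tau_0\ge3\omega$. If $\tau_j\ge3\omega$, then $\tau_{j+1}\ge\ell^{\tau_j-\omega}\ge3^{2\tau_j/3}\ge2^{\tau_j}$.
\end{proof}

Let $\Sigma'$ be an $N_h$-system with $E$ states, counters and rules in all, whose ordinary rules and data have norm at most $W\geq1$. Applying the construction $h$ times, we get an $N_0$-system, which we call the \emph{expansion} of $\Sigma'$. The first step adds $O(E+p)$ states, counters and rules. Each later step starts with only $2p+4$ designated rules, so it adds $O(p)$. Therefore the hypersurface of the expansion has
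\begin{equation}\label{size}
O_p(E+h)\ \text{ variables and monomials, and degree }\ O_p(W).
\end{equation}
By Proposition \ref{simulation}, expansion does not decrease the height of a configuration of $\Sigma'$. It keeps finite heights finite, and simple configurations simple.

\begin{teo}\label{lower}
For every prime $p$ there is a constant $C$ with the following property. For each $h\ge1$ there is a polynomial $f$ over $\F_p$, of degree at most $C$ and with at most $Ch$ variables and monomials, such that for every field $k$ of characteristic $p$ the ring $k[x]/(f)$ is a normal domain with a leap greater than $\tow(h)$.
\end{teo}

\begin{proof}
Take the $N_{h+1}$-system with two states $u_0,u_1$, one counter $\zeta$, and the single rule $(u_0,0)\sim(u_1,N_{h+1}\zeta)$. The configuration $(u_0,0,1)$ is simple and has height $1$. In the expansion, it is simple and has finite height $H$. The first step of the expansion already gives $H>\kappa_h\ge\tow(h)$. By Proposition \ref{dictionary}, $p^H$ is a leap of the hypersurface, and (\ref{size}) gives the remaining bounds.
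\end{proof}

\section{The size of leaps and the complexity of integrability}

\begin{teo}\label{main}
There are an absolute constant $c$ and, for each prime $p$, a constant $C$ such that
$$
\tow(\lfloor n/C\rfloor)\le\lambda_p(n,d)\le\exp_{cn}(n+d)\qquad\text{for all } n\ge C \text{ and } d\ge2.
$$
\end{teo}

\begin{proof}
The upper bound is Theorem \ref{upper}, since $r+1\le n$. For the lower bound, take the hypersurface of Theorem \ref{lower}. Each of its $O_p(h)$ monomials has bounded degree, so it can be built with a bounded number of new variables, each defined as the product of two earlier ones. This presents the same algebra by equations of degree at most $2$ in $O_p(h)$ variables. Further variables can be added with the equations $x_i=0$.
\end{proof}

By Theorem \ref{upper} and Lemma \ref{slopes}, $\IDer_k(A)$ is generated by derivations whose coefficients have degree at most $\exp_{O(n)}(n+d)$. A tower of linear height is needed here as well.

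\begin{cor}\label{gens}
Let $k$ be a perfect field of characteristic $p$. For each $h\geq1$ there is a normal hypersurface $A$ over $k$, of degree $O_p(1)$ in $O_p(h)$ variables, such that $\IDer_k(A)$ is not generated by derivations whose coefficients have degree at most $\tow(h)$.
\end{cor}

\begin{proof}
Let $j\geq1$. Take the expansion of the $N_j$-system with one counter $\zeta$ and the two rules
$$
(u_1,0)\sim(u_0,N_j\zeta),\qquad(u_1,0)\nearrow(u_1,0).
$$
Before expansion, the configuration $(u_0,pe\zeta,1)$ has infinite height if $pe\ge N_j$, and it has no neighbours otherwise. By Proposition \ref{dictionary} and Theorem \ref{upper}, $z_\zeta^e\,\partial/\partial y_0$ is integrable exactly when $pe\ge N_j$. So the ideal
$$
\{a\in k[z_\zeta]\mid a\,\partial/\partial y_0\in\IDer_k(A)\}
$$
is generated by $z_\zeta^{\lceil N_j/p\rceil}$.

Suppose that $\IDer_k(A)$ is generated in degree at most $\Delta$. The ideal above is obtained from the generators by solving one linear system and eliminating variables. By (E1) and (E2), $N_j/p$ is then elementary in $\Delta$, the number of variables and the degree of the equation. The last two are $O_p(j)$ and $O_p(1)$, while $N_j>\tow(j)$. Taking $j=h+c'$, with $c'$ large in terms of $p$, we get $\Delta>\tow(h)$.
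\end{proof}

The class {\sc Tower} consists of the problems that can be decided in time $\tow(e(L))$, where $L$ is the length of the input and $e$ is a function of elementary growth. Completeness refers to reductions computable in elementary time (\cite{Sc}). A complete problem cannot be decided in time $\exp_j(L)$ for any fixed $j$.

\begin{teo}\label{complexity}
Fix a prime $p$. There is an algorithm which, given $A=\F_p[x_1,\dots,x_n]/(f_1,\dots,f_s)$, computes generators of $\IDer_{\F_p}(A)$. The problem of deciding whether a given derivation of $A$ is integrable is {\sc Tower}-complete. It remains so when $A$ is a normal hypersurface and the derivation is a partial derivative.
\end{teo}

\begin{proof}
Let $m=\exp_{cn}(n+d)$. By Theorem \ref{upper} and Lemma \ref{slopes}, $\cL_\infty(R)=\cL_m(R)$ is generated by first components of elements of $\cH_m(R)$ of slope at most $\theta_m$. Over $\F_p$ there are finitely many Hasse-Schmidt derivations of length $m$ with this slope. We can list them and test the conditions $D_i(f_j)\in I$ by (E1). Membership of a given derivation in $\cL_m(R)$ is one more linear system. The time needed is elementary in $m$ and the length of the input, so the problem lies in {\sc Tower}.

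For hardness, we use the simulation of Turing machines by counter machines (\cite{Min}). An instance of any problem in {\sc Tower} can be turned, in elementary time, into an integer $h$ written in unary and a deterministic counter machine with the following behaviour. It starts with zero counters, keeps them below $\tow(h)$, and halts in an accepting or a rejecting state according to the answer.

We form an $N$-system, with $N=N_h$. Its states are those of the machine, a state $u_0$, and a state $u^*$ for each test instruction $u$. It has two counters $\zeta,\bar\zeta$ for each counter $\zeta$ of the machine. The rules are as follows.
\begin{itemize}
\item For the initial state $u_1$:\quad $(u_0,0)\sim(u_1,N\sum\bar\zeta)$.
\item For an instruction ``in state $u$, increase $\zeta$ and go to $u'$'':\quad $(u,\bar\zeta)\sim(u',\zeta)$.
\item For an instruction ``in state $u$, if $\zeta>0$ decrease it and go to $u'$, else go to $u''$'':
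$$
(u,\zeta)\sim(u',\bar\zeta),\qquad(u^*,0)\sim(u,N\bar\zeta),\qquad(u^*,0)\sim(u'',N\bar\zeta).
$$
\item For the accepting state $u_a$:\quad $(u_a,0)\nearrow(u_a,0)$.
\end{itemize}

Let $\mathcal C$ be the set of configurations that are connected to $X_0=(u_0,0,1)$ by horizontal edges. On $\mathcal C$, the entries at $\zeta$ and $\bar\zeta$ add up to $N$, with two exceptions: all entries are zero in the state $u_0$, and the tested pair is zero in a state $u^*$. Orient the horizontal edges in the direction in which the machine runs. Then each element of $\mathcal C$ has at most one outgoing edge. So the connected set $\mathcal C$ has at most one element without an outgoing edge, and this is the configuration in which the machine halts.

If the machine rejects, $u_a$ does not occur in $\mathcal C$, so $X_0$ is simple of height $1$. If it accepts, $X_0$ has infinite height. Let $\Sigma$ be the expansion of this system. By Proposition \ref{dictionary} and Theorem \ref{upper}, the derivation $\partial/\partial y_0$ of $A_\Sigma$ is integrable if and only if the machine accepts. The equation of $A_\Sigma$ is written down in time polynomial in $h$ and the size of the machine, since the numbers $N_j$ with $j>0$ do not appear in it.
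\end{proof}

\end{document}
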